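\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Met}{\mathrm{Met}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Ree}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\title{A direct computation of higher analytic torsion classes
in the continuous cohomology of $\Diff(S^{2n-1})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunke used the torsion form of Bismut and Lott to define classes
$\cT_{4k}\in H^{4k}_c(\Diff(S^{2n-1}),\R)$, and he proved that they are
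nonzero for $0<2k\le n$. We give a short proof which starts from the
definition of the torsion form.

A single supertrace identity gives a recursion which reduces the higher
equivariant torsion of an odd-dimensional manifold to a zeta function of
the Hodge Laplacian. On the round sphere we evaluate the result by counting
polynomial forms. An invariant form on complex hyperbolic space then detects
the classes. The proof uses no gluing formula, no adiabatic limit, no
previously known value of a torsion invariant, and no lattice.
\end{abstract}

\section{Introduction}

Let $E\to B$ be a bundle whose fibre $M$ is closed and of odd dimension.
To a horizontal distribution $T^HE$ and a vertical metric $g^v$, Bismut and
Lott \cite{BL} attach a higher analytic torsion form
$\cT(E,T^HE,g^v)\in\Omega^{ev}(B)$, which is compatible with pull-back.
We always use trivial coefficients, and we are only concerned with the
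components $\cT_{2j}$ of degree $2j>0$.

Suppose that these data come from a principal bundle with connection whose
structure group acts isometrically on $M$. The curvature $\Omega$ of $T^HE$
then has values in Killing fields, and
\begin{equation}\label{cw}
\cT_{2j}(E,T^HE,g^v)=(2\pi i)^{-j}\,\tau_j(\Omega)\ ,
\end{equation}
where $\tau_j$ is a homogeneous polynomial of degree $j$ on the Killing
fields of $M$ (\cite{BL}, \cite{Lott}; see Section \ref{s2}). The $\tau_j$
make up the higher equivariant torsion of $M$. Let $\zeta_R$ denote the
Riemann zeta function.

\begin{theorem}\label{t1}
Let $M=S^{2n-1}$ carry a round metric of any radius. For
$X\in\mathfrak{so}(2n)$ and $j\ge1$,
$$\tau_j(X)=\frac{(2j+1)!}{4^j\,(j!)^3}\,\zeta_R'(-j)\,\tr X^j\ .$$
\end{theorem}

For odd $j$ the trace vanishes. For $j=2k$ the functional equation gives
\begin{equation}\label{fe}
\zeta_R'(-2k)=(-1)^k\frac{(2k)!}{2\,(2\pi)^{2k}}\,\zeta_R(2k+1)\ne0\ .
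\end{equation}

\begin{theorem}\label{t2}
Let $V\to B$ be a hermitian vector bundle with a unitary connection of
curvature $R$. Give its sphere bundle $SV$ the induced horizontal
distribution and round fibres of a fixed radius. For $k\ge1$ we have
$\cT_{4k-2}(SV)=0$ and
$$\cT_{4k}(SV)=(2\pi i)^{-2k}\,\frac{(4k+1)!}{2^{4k}(2k)!}\,
\zeta_R(2k+1)\,\ch_{4k}(V)\ ,$$
where $\ch_{4k}(V)=\frac1{(2k)!}\tr_\C(R/2\pi i)^{2k}$.
\end{theorem}

Let $\Met_1$ be the space of Riemannian metrics of volume one on $S^{2n-1}$.
The tautological family of spheres over $\Met_1$ has a closed
$\Diff(S^{2n-1})$-invariant torsion form $T$. Integrating $T_p$ over
simplices of metrics gives a group cocycle, whose class is denoted by
$\cT_p\in H^p_c(\Diff(S^{2n-1}),\R)$. Our purpose is a simple proof of the
main theorem of \cite{Bu}.

\begin{theorem}[Bunke]\label{t3}
If $0<2k\le n$, then $\cT_{4k}\ne0$ in $H_c^{4k}(\Diff(S^{2n-1}),\R)$.
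\end{theorem}

Theorems \ref{t1} and \ref{t2} are also due to Bunke. (In \cite{Bu} the
second formula is printed without the factor $(2\pi i)^{-2k}$, which has no
bearing on Theorem \ref{t3}.) Most of the difficulty lies in Theorem
\ref{t1}. Bunke deduces it from \cite{BuE}, where higher equivariant torsion
is expressed through the equivariant Euler characteristic. That result
needs a gluing formula, proved by stretching a collar, and product and
covering formulas for manifolds with corners. It takes the independence of
the metric and the value for the circle from \cite{Lott} and \cite{BL}.
To reach Theorem \ref{t3}, Bunke then uses a cocompact lattice in $SU(n,1)$
and the proportionality principle.

A second proof of Theorem \ref{t1}, described in \cite{Go}, combines the
comparison theorem of Bismut and Goette \cite{BG} for two kinds of
equivariant torsion with K\"ohler's computation for symmetric spaces
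\cite{Ko}. One can also go through Igusa's axioms \cite{Ig}, which for
analytic torsion depend on the fibration and gluing formulas of \cite{Ma}
and \cite{PZZ}. Each of these routes passes through a general theorem with
a long analytic proof.

Our argument has three steps. Let $N$ be the form degree, $L$ the Lie
derivative along $X$, and $\Delta$ the Hodge Laplacian.
\begin{itemize}
\item We show that $\tau_j(X)$ is an explicit multiple of $Z_j'(0)$, where
$Z_j(s)=\Tr_s NL^j\Delta^{-s}$. The idea of comparing higher equivariant
torsion with equivariant Ray--Singer torsion by a transgression belongs to
\cite{BG}, and the case $j=1$ appears in \cite{BuE}, Sec.~2. Our
contribution is that for the Taylor coefficients the comparison is a
two-term recursion, which follows from a few lines of algebra
(Lemma \ref{key}).
\item We compute $Z_j'(0)$ on the sphere. This is a variant of Ray's
calculation for lens spaces \cite{Ray}, and the use of polynomial forms to
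find the spectrum is classical \cite{IT}. We grade the forms so that no
representation theory is needed.
\item We restrict to $U(n,1)$, following Bunke's idea of using complex
hyperbolic space. In place of a lattice we use van Est's differentiation of
cochains \cite{vE}, which was applied to torsion cocycles in \cite{BuD},
Sec.~3.
\end{itemize}

From the theory of torsion forms we use only their definition and the
formula for $d\cT$. Both are already needed to state Theorem \ref{t3}.
The other analytic tools are basic elliptic theory and the existence of the
small time heat expansion.

\section{Higher equivariant torsion of round spheres}\label{s2}

This section contains the proofs of Theorems \ref{t1} and \ref{t2}. We begin
with the definition of the torsion form (\cite{BL}, Thm.~3.21 and
Def.~3.22). The choice of $T^HE$ splits the exterior derivative of $E$ as
$d+\nabla+\iota_\Omega$. Here $d$ is the fibrewise differential, $\nabla$ is
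a connection on the bundle of fibrewise forms, and $\iota$ is interior
multiplication. Let $d^*$ and $\nabla^*$ be the $L^2$-adjoints, let
$\varepsilon_X=\iota_X^*$, and put
$$D_t=\tfrac12\Big(\sqrt t\,(d^*-d)+\nabla^*-\nabla
-\frac{\iota_\Omega+\varepsilon_\Omega}{\sqrt t}\Big)\ .$$
With $\Tr_s=\Tr\,(-1)^N$, the form $\cT_{2j}$, $j\ge1$, is the convergent
integral
\begin{equation}\label{def}
\cT_{2j}=-\frac{(2\pi i)^{-j}}2\int_0^\infty
\Big(\Tr_s N(1+2D_t^2)e^{D_t^2}\Big)_{\deg 2j}\ \frac{dt}t\ .
\end{equation}

In the situation of (\ref{cw}) parallel transport is isometric, so
$\nabla^*=\nabla$. The coefficients of $\Omega$ are two-forms and behave like
commuting variables. It therefore suffices to study $D_t$ with $\Omega$
replaced by $xX$, where $x\in\C$ and $X$ is a Killing field on a closed
odd-dimensional Riemannian manifold $M$. Set
$$A'=\sqrt t\,d+\frac x{\sqrt t}\,\iota_X\ ,\qquad
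A''=\sqrt t\,d^*-\frac x{\sqrt t}\,\varepsilon_X\ ,$$
$$C=\tfrac12(A''+A')\ ,\qquad D=\tfrac12(A''-A')\ .$$
Then $D$ is the operator which replaces $D_t$. The Lie derivative $L=L_X$ is
skew-adjoint, and it commutes with $N$, $d$, $d^*$, $\iota_X$ and
$\varepsilon_X$. It kills harmonic forms, since their images are both
harmonic and exact. Cartan's formula and its adjoint give $A'^2=A''^2=xL$.
If a dot stands for $t\partial_t$, then $2\dot A'=[N,A']$ and
$2\dot A''=-[N,A'']$. Hence
\begin{equation}\label{rel}
CD=-DC\ ,\quad C^2=xL-D^2\ ,\quad 2\dot C=[D,N]\ ,\quad 2\dot D=[C,N]\ .
\end{equation}

Call a function $u(t)$ on $(0,\infty)$ \emph{admissible} if it is smooth, is
$O(t^{-1/2})$ as $t\to\infty$, and has an asymptotic expansion as $t\to0$
with all exponents in $\frac12+\Z$. Its finite part $\FP u$ is the constant
term in the expansion of $\int_\epsilon^\infty u\,dt/t$ as $\epsilon\to0$.
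This is $\int_0^\infty u\,dt/t$ whenever that integral converges. Since the
expansion of $u$ has no constant term,
\begin{equation}\label{parts}
\FP\dot u=0\qquad\mbox{if $u$ and $\dot u$ are admissible.}
\end{equation}
We write $[\,\cdot\,]_j$ for the Taylor coefficient of $x^j$.

\begin{lem}\label{adm}
Let $Y$ be one of $N$, $ND^2$, $ND^4$, $CD$, and let $j,l\ge0$ with
$j+l\ge1$. Then $[\Tr_s YL^le^{D^2}]_j$ is admissible.
\end{lem}

\begin{proof}
Let $H$ be an operator of Laplace type on a vector bundle over $M$, not
necessarily self-adjoint, and let $Q$ be a differential operator. Then
$\Tr Qe^{-tH}$ has an expansion as $t\to0$ with exponents in
$\Z-\frac12\dim M$ (differentiate the kernel expansion of \cite{BGV},
Thm.~2.30). Put $y=x/t$. We have $C(t,x)=\sqrt t\,C(1,y)$ and
$D(t,x)=\sqrt t\,D(1,y)$. So our function is an integer power of $t$ times
the coefficient of $y^j$ in $\Tr_s Y(1,y)L^le^{tD(1,y)^2}$. This coefficient
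is a trace of the above kind, for $H=-D(1,y)^2$ acting on
$\Lambda T^*M\otimes\C[y]/(y^{j+1})$. Since $\dim M$ is odd, this settles
$t\to0$.

For $t\ge1$ put $w=x/\sqrt t$. Then $D=\sqrt t\,D_0+wD_1$, where
$D_0=\frac12(d^*-d)$ is skew-adjoint and $D_1$ is bounded. Fix a disc around
$w=0$ on which $\|wD_1\|\le\frac12$. All bounds below are uniform for $t\ge1$
and $w$ in this disc. For $|\Ree z|\ge1$ the Neumann series gives
$$(z-D)^{-1}=(z-\sqrt t\,D_0)^{-1}U\ ,\qquad\|U\|\le2\ .$$
By Cauchy's integral over the lines $\Ree z=\pm1$, the operator
$f(D)e^{D^2}$ is bounded for each polynomial $f$. Let $\cR=(1-D)^{-1}$ and
$q=\dim M+1$. By Weyl's law $\cR$ is bounded in the $q$-th Schatten norm, so
$\cR^q$ is bounded in trace norm. We have
$\|(d+d^*)\omega\|=2\|D_0\omega\|$. We also have
$\|L\omega\|\le c\|D_0\omega\|$, by ellipticity and because $L$ kills
$\ker D_0$. Thus $C\cR$ and $\sqrt t\,L\cR$ are bounded. Write $Y=Y_0f(D)$
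with $Y_0=N$ or $C$. Then
$$t^{l/2}\,YL^le^{D^2}=(Y_0\cR)\,(\sqrt t\,L\cR)^l\,\cR^q\cdot
(1-D)^{1+l+q}f(D)e^{D^2}$$
is bounded in trace norm. Its supertrace is holomorphic in $w$, and Cauchy's
inequality gives $[\Tr_s YL^le^{D^2}]_j=O(t^{-(j+l)/2})$.
\end{proof}

We can now define
$$\tau_j(X):=-\tfrac12\FP\big[\Tr_s N(1+2D^2)e^{D^2}\big]_j\ ,\qquad j\ge1\ .$$
This is a homogeneous polynomial of degree $j$ in $X$, and (\ref{def})
becomes (\ref{cw}). To compute it we introduce, for $l\ge0$,
$$u_l=\Tr_s NL^le^{D^2}\ ,\qquad v_l=\Tr_s CDL^le^{D^2}\ ,\qquad
\vartheta=t\partial_t+x\partial_x\ .$$
Since $D(\lambda t,\lambda x)^2=\lambda D(t,x)^2$, we have
\begin{equation}\label{hom}
\vartheta e^{D^2}=D^2e^{D^2}\ ,\qquad
\vartheta^2e^{D^2}=(D^2+D^4)e^{D^2}\ .
\end{equation}
The following identity is the main point of the proof.

\begin{lem}\label{key}
$\dot v_l=x\,(1+2\vartheta)\,u_{l+1}-2\vartheta^2u_l$.
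\end{lem}

\begin{proof}
Write $\langle Y\rangle=\Tr_s YL^le^{D^2}$. The odd operators $C$ and $D$
commute with $L$ and $D^2$. So for odd $Y$ we have
$\langle CY\rangle=-\langle YC\rangle$ and
$\langle DY\rangle=-\langle YD\rangle$. As $CDL^l$ commutes with $D^2$,
Duhamel's formula gives
\begin{align*}
\dot v_l&=\langle\dot CD\rangle+\langle C\dot D\rangle
+\langle CD(\dot DD+D\dot D)\rangle\\
&=\langle\dot CD\rangle+\langle C\dot D(1+2D^2)\rangle\ .
\end{align*}
In the second line we moved $D$, respectively $D^2$, past $C$ and around
the trace. By (\ref{rel}), for $i=0,1$,
\begin{align*}
\langle\dot CD\rangle&=\tfrac12\langle DND-ND^2\rangle
=-\langle ND^2\rangle\ ,\\
\langle C\dot DD^{2i}\rangle&=\tfrac12\langle(C^2N-CNC)D^{2i}\rangle
=\langle NC^2D^{2i}\rangle\ .
\end{align*}
Substituting $C^2=xL-D^2$ we get
$\dot v_l=x\langle NL(1+2D^2)\rangle-2\langle N(D^2+D^4)\rangle$.
Now use (\ref{hom}).
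\end{proof}

For $j\ge1$ and large $\Ree s$ let $Z_j(s)=\Tr_s NL^j\Delta^{-s}$, where
harmonic forms are omitted.

\begin{prop}\label{red}
The function $Z_j$ extends meromorphically to $\C$. It vanishes at $0$, and
$$\tau_j(X)=-\frac{(2j+1)!}{2\cdot4^j\,(j!)^3}\,Z_j'(0)\ .$$
\end{prop}

\begin{proof}
Put $I_{j,l}=\FP[u_l]_j$. For $j\ge1$ take the coefficient of $x^j$ in Lemma
\ref{key} and apply $\FP$. All terms are admissible by Lemma \ref{adm} and
(\ref{hom}). On the coefficient of $x^i$ the operator $\vartheta$ acts as
$t\partial_t+i$, and by (\ref{parts}) we may drop $t\partial_t$. We obtain
$$2j^2\,I_{j,l}=(2j-1)\,I_{j-1,l+1}\ ,\qquad\mbox{hence}\qquad
I_{j,0}=\frac{(2j)!}{4^j\,(j!)^3}\,I_{0,j}\ .$$
For the same reason $\tau_j(X)=-\frac12(2j+1)I_{j,0}$.

Finally, $[u_j]_0=\Tr_s NL^je^{-t\Delta/4}$ is admissible and decays
exponentially. Its Mellin transform $4^s\Gamma(s)Z_j(s)$ is therefore
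meromorphic, has poles only in $\frac12+\Z$, and takes the value $I_{0,j}$ at
$s=0$. Thus $Z_j(0)=0$ and $Z_j'(0)=I_{0,j}$.
\end{proof}

Rescaling the metric multiplies $Z_j(s)$ by $c^s$ for some $c>0$, and this
does not change $Z_j'(0)$. For Theorem \ref{t1} we may thus work on the unit
sphere $S\subset\R^{2n}$.

Give the coordinates $\xi_i$ of $\R^{2n}$ and their differentials $d\xi_i$
weight one. Let $P_m$ be the space of polynomial forms of weight $m$, and let
$F_m$ be the space of their restrictions to $S$; both are zero for $m<0$.
Multiplication by $|\xi|^2$ shows that $F_{m-2}\subset F_m$. Let $W_m$ be the
orthogonal complement of $F_{m-2}$ in $F_m$. The antipodal map acts on $F_m$
by $(-1)^m$, and polynomial forms are dense. So the space of $L^2$-forms on
$S$ is the orthogonal sum of the $W_m$.

\begin{lem}\label{spec}
The operators $N$, $L$, $d$ and $d^*$ preserve $W_m$. On the exact $p$-forms
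in $W_m$ we have $\Delta=m(m+2n-2p)$.
\end{lem}

\begin{proof}
Let $r=|\xi|$ and $\nu=r\partial_r$, and let $d_e^*:P_m\to P_{m-2}$ be the
Euclidean codifferential. A $p$-form $\omega\in P_m$ equals
$r^m(\alpha+\frac{dr}r\wedge\beta)$, where $\alpha=\omega|_S$ and
$\beta=(\iota_\nu\omega)|_S$. Put $b=m+2n-2p$. For
$\gamma\in\Omega^{p-1}(S)$ and $\chi\in C_c^\infty(0,\infty)$, the identity
$(d_e^*\omega,\chi\gamma)=(\omega,d(\chi\gamma))$ on $\R^{2n}$ reads
$$\big((d_e^*\omega)|_S,\gamma\big)\int r^{b-1}\chi\,dr
=(\alpha,d\gamma)\int r^{b-1}\chi\,dr+(\beta,\gamma)\int r^b\chi'\,dr\ .$$
Integration by parts gives
\begin{equation}\label{codiff}
d^*(\omega|_S)=(b\,\iota_\nu\omega+d_e^*\omega)|_S\ .
\end{equation}
Hence $d^*$ preserves every $F_m$, as do $N$, $L$ and $d$. This set of
operators is closed under adjoints up to sign, so it preserves $W_m$.

An exact $p$-form $\alpha\in W_m$ is the differential of
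$d^*\Delta^{-1}\alpha\in W_m$. So $\alpha=\omega|_S$ for a closed
$\omega\in P_m$, and $d\iota_\nu\omega=m\omega$ by Cartan's formula. By
(\ref{codiff}), $\Delta\alpha=dd^*\alpha$ equals $bm\,\alpha$ modulo
$F_{m-2}$. Both forms lie in $W_m$, so they are equal.
\end{proof}

\begin{lem}\label{char}
For $j\ge1$ we have $\Tr_s(NL^j|W_m)=-m^j\tr X^j$.
\end{lem}

\begin{proof}
Let $\rho=\sum\xi_i\,d\xi_i$. By homogeneity, $\omega\in P_m$ restricts to
zero on $S$ if and only if $\rho\wedge\omega=0$. The cohomology of the Koszul
complex $(\bigoplus P_m,\rho\wedge)$ is spanned by
$d\xi_1\wedge\dots\wedge d\xi_{2n}$, and $L$ kills this form as well as
$\rho$. Therefore
$$0\to F_{m-2}\xrightarrow{\ \rho\wedge\ }P_m\to F_m\to0$$
is $L$-equivariant, and it is exact up to a space on which $L=0$. The first
map raises the degree by one, so
$$\Tr_s(NL^j|P_m)=\Tr_s(NL^j|F_m)-\Tr_s\big((N+1)L^j|F_{m-2}\big)\ .$$
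On $F_{m-2}$ the operator $L^j$ is the supercommutator of $d$ and
$\iota_XL^{j-1}$, and so has supertrace zero. The right hand side is thus
$\Tr_s(NL^j|W_m)$.

Let $\mu_1,\dots,\mu_{2n}$ be the eigenvalues of $X$. Polynomial forms are
the tensor product of a symmetric and an exterior algebra. As formal series,
$$\sum_mq^m\Tr_s(z^Ne^{aL}|P_m)
=\prod_{i=1}^{2n}\frac{1-zqe^{a\mu_i}}{1-qe^{a\mu_i}}\ .$$
Differentiating at $z=1$ gives $\Tr_s(Ne^{aL}|P_m)=-\sum_ie^{am\mu_i}$ for
$m\ge1$. Compare the coefficients of $a^j$. The case $m=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Let $\Tr_{(p)}$ denote the trace on exact $p$-forms, and put
$z_p(s)=\Tr_{(p)}L^j\Delta^{-s}$. On each eigenspace of $\Delta$, the map $d$
identifies coexact $(p-1)$-forms with exact $p$-forms. Since
$(-1)^pp+(-1)^{p-1}(p-1)=(-1)^p$, we may replace $\Tr_sN$ by
$\sum_p(-1)^p\Tr_{(p)}$, both in $Z_j$ and in Lemma \ref{char}. Moreover,
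$z_p+z_{p+1}$ is the trace of $L^j\Delta^{-s}$ on all $p$-forms. By the heat
expansion it is meromorphic with no poles at integers. As $z_0=0$, the same
holds for every $z_p$.

For $1\le p\le 2n-1$ let $\psi_p=\arsinh\big((n-p)\Delta^{-1/2}\big)$.
Solving the equation of Lemma \ref{spec} for $m$ shows that
$m=\Delta^{1/2}e^{-\psi_p}$ on the exact $p$-forms in $W_m$. We multiply Lemma
\ref{char} by $m^{-2s}$ and sum over $m\ge1$. For large $\Ree s$ this gives
\begin{equation}\label{sum}
-\zeta_R(2s-j)\tr X^j
=\sum_{p=1}^{2n-1}(-1)^p\,\Tr_{(p)}L^j\Delta^{-s}e^{2s\psi_p}\ .
\end{equation}
Let $*$ be the Hodge star. The map $d*$ identifies exact $p$-forms with exact
$(2n-p)$-forms and commutes with $L$ and $\Delta$. It carries $\psi_p$ to
$-\psi_{2n-p}$. We may therefore replace $e^{2s\psi_p}$ by $\cosh(2s\psi_p)$
in (\ref{sum}).

We have $\cosh(2s\arsinh a)=1+s^2h(s,a)$, where $h$ is entire in $s$, and
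smooth and even in $a\in\R$. By Taylor's formula,
$h(s,a)=\sum_{i<J}h_i(s)a^{2i}+O(a^{2J})$ with entire $h_i$, uniformly for
bounded $s$ and $a$. The right hand side of (\ref{sum}) becomes
$$Z_j(s)+s^2\Big(\sum_p\sum_{i<J}(-1)^p(n-p)^{2i}h_i(s)\,z_p(s+i)
+H(s)\Big)\ .$$
For large $J$ the remainder $H$ is given by a convergent series, holomorphic
for $\Ree s>-1$. So the bracket is regular at $s=0$, and differentiating
there gives
$$Z_j'(0)=-2\,\zeta_R'(-j)\tr X^j\ .$$
With Proposition \ref{red} this proves Theorem \ref{t1}.

For the bundle $SV$ the form $\Omega$ is, up to sign, $R$ viewed as a linear
vector field. Theorem \ref{t2} now follows from (\ref{cw}), (\ref{fe}) and
$\tr_\R R^{2k}=2\tr_\C R^{2k}$.
\end{proof}

\section{The classes in the continuous cohomology of $\Diff(S^{2n-1})$}

In this section we recall Bunke's construction of the classes $\cT_p$ and
prove Theorem \ref{t3}. The construction rests on the following observation
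from \cite{Bu}, whose proof we include.

\begin{lem}\label{closed}
The torsion form of an $S^{2n-1}$-bundle whose fibres have volume one is
closed.
\end{lem}

\begin{proof}
For odd-dimensional fibres, \cite{BL}, Thm.~3.23, states that $-d\cT$ is the
odd characteristic form of the flat bundle of fibrewise cohomology with its
$L^2$-metric. That form vanishes when the metric is parallel. This is so
here, because locally the function $1$ and the fibrewise volume form give a
parallel orthonormal frame.
\end{proof}

Let $T$ be the torsion form of $\Met_1\times S\to\Met_1$, with the product
horizontal distribution and the tautological metric. It is closed, and by
naturality it is $\Diff(S)$-invariant. Let $q$ be the map which rescales a
metric to volume one. For $g_0\in\Met_1$ and $f_0,\dots,f_p\in\Diff(S)$ put
$$c_p(f_0,\dots,f_p)=\int_{[f_0g_0,\dots,f_pg_0]}q^*T_p\ ,$$
where the brackets denote the affine simplex in the convex cone of all
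metrics. This is a smooth invariant cochain. By Stokes' theorem it is a
cocycle for the differential
$\delta c(f_0,\dots,f_{p+1})=\sum_i(-1)^ic(f_0,\dots,\widehat{f_i},\dots,f_{p+1})$,
and $\cT_p$ is its class. Moving $g_0$ along a path changes $c_p$ by the
coboundary of the integral over the resulting prisms. So we may take $g_0$
to be round.

The group $G=U(n,1)$ acts on $S\subset\C^n$, regarded as the set of null
lines $[\xi:1]$ in $\C^{n,1}$. An element $(u,z)$ of $K=U(n)\times U(1)$ acts
by the unitary map $z^{-1}u$ and thus fixes $g_0$. We obtain an equivariant
map
$$\phi:\C H^n=G/K\to\Met_1\ ,\qquad\phi(gK)=g\,g_0\ .$$
The element $(-1,1)\in K$ acts by $-1$ on the tangent space at the origin.
Hence
\begin{equation}\label{odd}
\mbox{every $G$-invariant form of odd degree on $\C H^n$ is zero.}
\end{equation}

\begin{prop}\label{form}
If $0<2k\le n$, then $\phi^*T_{4k}\ne0$.
\end{prop}

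\begin{proof}
The form $\phi^*T$ is the torsion form of $\C H^n\times S\to\C H^n$, with the
metric $\phi$ and the product horizontal distribution. The map
$[g,\xi]\mapsto(gK,g\xi)$ identifies this bundle with the round sphere bundle
$SV=G\times_KS$ of $V=G\times_K\C^n$. The identification is $G$-equivariant
and isometric on fibres. The canonical connection of $G\to G/K$ gives a
second $G$-invariant horizontal distribution.

Interpolate linearly between the two distributions. By Lemma \ref{closed}
this gives a closed $G$-invariant torsion form on $[0,1]\times\C H^n$. Its
restrictions to the two ends differ by the differential of its integral
over $[0,1]$, and this integral vanishes by (\ref{odd}). Therefore
$\phi^*T_{4k}=\cT_{4k}(SV)$. By Theorem \ref{t2} this is a nonzero multiple
of $\tr_\C R^{2k}$, where $R$ is the curvature of $V$.

Write the Maurer--Cartan form of $G$ as
$\left(\begin{smallmatrix}a&\theta\\\theta^*&b\end{smallmatrix}\right)$,
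where $\theta$ is a column of $n$ one-forms. Put
$\eta=\theta^*\wedge\theta=\sum\bar\theta_i\wedge\theta_i$. The connection
form of $V$ is $a-b$, and the Maurer--Cartan equation gives
$R=\eta-\theta\wedge\theta^*$. Since
$\tr_\C(\theta\wedge\theta^*)^i=-\eta^i$ for $i\ge1$, the binomial theorem
yields
$$\tr_\C R^{2k}=(n+1)\,\eta^{2k}\ .$$
The forms $\theta_i,\bar\theta_i$ are linearly independent, so this is
nonzero for $2k\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For a smooth function $a(y_0,\dots,y_p)$ on $(\C H^n)^{p+1}$ define
$$\Lambda a=\diag^*(d_1\cdots d_p\,a)\in\Omega^p(\C H^n)\ ,$$
where $d_i$ is the exterior derivative in $y_i$ and $\diag$ is the diagonal
embedding. The map $\Lambda$ is $G$-equivariant. It satisfies
$\Lambda\delta a=d\Lambda a$, since both sides equal
$\diag^*(d_0d_1\cdots d_p\,a)$.

Let $p=4k$. The pull-back of $c_p$ to $G$ descends to the smooth function
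$$c(y_0,\dots,y_p)=\int(q^*T_p)_{\sum t_i\phi(y_i)}
\big(\phi(y_1)-\phi(y_0),\dots,\phi(y_p)-\phi(y_0)\big)\,dt$$
on $(\C H^n)^{p+1}$. The integral is over the standard simplex, which has
volume $1/p!$. Each argument $\phi(y_i)-\phi(y_0)$ vanishes on the diagonal,
so in $\Lambda c$ the derivative $d_i$ must fall on it. Antisymmetrization
produces $p!$ equal terms, and hence $\Lambda c=\phi^*T_p$.

Suppose that $\cT_p=0$. Then $c=\delta b$ for a continuous $G$-invariant
function $b$ on $G^p$. After averaging over $K^p$ we may regard $b$ as a
function on $(\C H^n)^p$. Convolve $b$ and $c$ in each variable with a smooth
$G$-invariant probability kernel on $\C H^n$ supported within distance
$\epsilon$ of the diagonal. This gives $c_\epsilon=\delta b_\epsilon$ with
$b_\epsilon$ smooth and invariant. The form $\Lambda b_\epsilon$ has odd
degree $p-1$, so it vanishes by (\ref{odd}). Thus
$\Lambda c_\epsilon=d\Lambda b_\epsilon=0$. As $\epsilon\to0$ we have
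$c_\epsilon\to c$ locally uniformly with all derivatives. It follows that
$\phi^*T_{4k}=\Lambda c=0$, which for $0<2k\le n$ contradicts Proposition
\ref{form}.
\end{proof}

\noindent\underline{Remarks:}
\begin{itemize}
\item The proof excludes continuous primitives of $c_{4k}$, and hence smooth
ones. So Theorem \ref{t3} holds for both kinds of cochains.

\item The group $G$ has a cocompact lattice $\Gamma$ \cite{Bo}, and the
transfer shows that $H_c^*(G,\R)\to H^*(\Gamma,\R)$ is injective. We proved
that $\cT_{4k}$, $0<2k\le n$, is nonzero on $G$. This recovers Bunke's remark
that it is nonzero on $\Diff(S^{2n-1})$ with the discrete topology.

\item The bound $2k\le n$ can be removed at the price of a deep result from
foliation theory. Nariman \cite{Na} shows that a bundle over a closed
oriented manifold, associated to a free torus action on the fibre, is
oriented bordant to a flat bundle. Apply this to the sphere bundle of
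$\mathcal O(1)^{\oplus n}\to\C P^{2k}$. The integral of its torsion form is
nonzero by Theorem \ref{t2}, and it is a bordism invariant by Lemma
\ref{closed}. For a flat bundle over $B$, this integral is the value of the
group cohomology class $\cT_{4k}$ on the image of $[B]$ under the holonomy.
Indeed, a vertical metric is an equivariant map $\tilde B\to\Met_1$. After
triangulating $B$, convexity deforms it equivariantly to a map made of the
simplices which define $c_{4k}$. Hence $\cT_{4k}\ne0$ for all $k,n\ge1$.
\end{itemize}

\end{document}
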